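\documentclass[11pt,a4paper]{article}
\usepackage{amsfonts,amssymb,amsthm,amsmath}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathbb D}
\newcommand{\W}{\mathbb W}
\newcommand{\E}{\mathcal E}
\newcommand{\M}{\mathcal M}
\newcommand{\U}{\mathcal U}
\newcommand{\Q}{\mathcal Q}
\newcommand{\I}{\mathcal I}
\newcommand{\Pe}{\mathcal P}
\newcommand{\Cyl}{\mathfrak C}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\Cp}{Cap}

\begin{document}
\title{Approximation and Rupture for the\\ Stochastic Thin-Film Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction and Statement of the Main Results}

The height of a viscous film, driven by surface tension and thermal noise, is modelled by the {\em stochastic thin-film equation}
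$$\partial_th+\partial_x\big(m(h)\,\partial_x^3h\big)=\sqrt2\,\partial_x\big(\sqrt{m(h)}\,\xi\big),$$
see \cite{DMS}, \cite{GMR}. Here $\xi$ is space-time white noise. The standard mobilities are $m(h)=h^n$, and the no-slip condition gives $n=3$. The equation is both singular and degenerate. Gess, Otto and Sauerbrey \cite{GOS} recently gave it a meaning on $[0,1]$ through the Dirichlet form
\begin{equation}\label{form}
\E(F)=\int\!\!\int_0^1 m(h)\,|DF(h)|^2\,dx\,d\mu^+(h),\qquad DF=\partial_x\frac{\delta F}{\delta h}.
\end{equation}
The measure $\mu$ is the law of $1+B-\int_0^1B$ for a Brownian motion $B$, and $\mu^+$ is $\mu$ conditioned on positivity. The domain $\D$ is the closure of the cylinder functions. We call the associated process $(h_t)_{t\ge0}$ the {\em thin-film diffusion}.

Gess, Gvalani, Kunick and Otto \cite{GGKO} introduced a thermodynamically consistent discretization, based on the Gr\"un--Rumpf scheme \cite{GR}. Its tightness is proved in \cite{GOS}. Its convergence is proved there only for a simplified model, in which the constraint $h\ge0$ is dropped and $m$ is bounded above and below. The physical case is left open \cite[Section 2.2]{GOS}, the obstacle being the identification of the weak and the strong Sobolev space. In this paper we solve that problem. We also determine the exponents $n$ for which the limiting film ruptures.

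\bigskip

Throughout, $m:(0,\infty)\to(0,\infty)$ is continuous, and for some $C,\kappa\ge0$
\begin{equation}\label{M}
m(r)\le C(1+r)^\kappa\quad\mbox{for all }r,\qquad m(r)\le C\,m(s)\quad\mbox{for }0<r\le s\le1 .
\end{equation}
This covers $m(r)=r^n$ for every $n\ge0$, as well as sums of such powers.

For $N\in\mathbb N$ put $x_i=i/N$ and $I_\alpha=[x_{\alpha-1},x_\alpha]$. Let $\M_N^+$ be the set of continuous $h\ge0$ with $\int h=1$ which are affine on each $I_\alpha$. It carries the probability measure $d\mu_N^+\propto\exp(-\frac12\int|h'|^2)\,dh$. With $w_0=w_N=1/(2N)$ and $w_i=1/N$ otherwise, the coordinates
$$y_\alpha=\sum_{i<\alpha}w_i\,h(x_i),\qquad\alpha=1,\ldots,N,$$
identify $\M_N^+$ with the simplex $\{0\le y_1\le\ldots\le y_N\le1\}$. In these coordinates the Dirichlet form of the scheme is the closure $(\E_N,\mathcal D_N)$ of
\begin{equation}\label{formN}
\E_N(F)=N\int\sum_{\alpha=1}^Nm_\alpha(h)\Big|\frac{\partial F}{\partial y_\alpha}\Big|^2d\mu_N^+,\qquad
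m_\alpha(h)=\Big(N\int_{I_\alpha}\frac{dx}{m(h)}\Big)^{-1},
\end{equation}
on $\mathcal C^1(\M_N^+)$. Let $(h_t^N)_{t\ge0}$ be the associated diffusion. For $m(r)=r^n$ with $n\ge2$ it is strictly positive and solves the stochastic differential equation of \cite{GGKO}, adapted to the interval \cite[Theorems II and III]{GOS}.

\bigskip

The {\em weak Sobolev space} $\W$ consists of all $F\in L^2(\mu^+)$ which are weakly differentiable on $\{\min h>0\}$ and for which (\ref{form}) is finite. No condition is imposed at the boundary. The precise definition is in Section 2.2.

\begin{theorem}\label{thm1}
{\bf(i)} $\W=\D$.

{\bf(ii)} $\E_N\to\E$ in the sense of Mosco, with respect to the embeddings $\iota_N,\iota$ of Section 5.1.

{\bf(iii)} Start the processes from $\mu_N^+$ and $\mu^+$. Then for all $T>0$ and $\gamma<1/2$
$$(h^N_t)_{t\le T}\to(h_t)_{t\le T}\quad\mbox{in law on }\mathcal C^{\gamma/4,\gamma}([0,T]\times[0,1]).$$
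The same holds for initial laws $\rho_N\mu_N^+$ and $\rho\mu^+$ with $\iota_N\rho_N\to\iota\rho$ in $L^1(\mu)$.
\end{theorem}

\begin{theorem}\label{thm2} Start the thin-film diffusion from a law which is absolutely continuous with respect to $\mu^+$.

{\bf(i)} If $m(r)\le Cr^7$ on $(0,1]$, then almost surely $h_t(x)>0$ for all $t\ge0$ and $x\in[0,1]$.

{\bf(ii)} If $m(r)\ge cr^n$ on $(0,1]$ for some $c>0$ and $n<7$, then almost surely there are arbitrarily large times $t$ with $\min_xh_t(x)=0$.

In particular, for $m(r)=r^n$ the film ruptures if and only if $n<7$.
\end{theorem}

Thus the boundary of the state space is visited for the physical exponents $n=1,2,3$, and it cannot be ignored in Theorem \ref{thm1}. The number $7$ has a simple heuristic explanation. A thin spot of height $\eps$ has width $\eps^2$, lifetime $\eps^{8-n}$ and equilibrium probability $\eps$. Hence such spots appear at rate $\eps^{n-7}$.

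\bigskip

Our setting resembles that of Sturm's monotone approximation of the Wasserstein diffusion \cite{St}. Under $h\mapsto g=\int_0^\cdot h$, films become the monotone functions considered there, (\ref{form}) becomes an $L^2$-gradient form with weight $m(g')$, and (\ref{formN}) is a weighted version of Sturm's form on the simplex. Sturm exhausts the domain by functions of increasing finite dimensional projections of $g$, and regards all approximations as forms on a single $L^2$-space. Similarly, conditional expectations exhaust $\W$ after a function has been moved away from the boundary (Section 4), and the scheme is realized on one Gaussian space (Section 5). Positivity follows from an increasing sequence of functions of local averages of $h$, which can be expressed through Sturm's block averages (Section 6.1). The degeneracy is overcome by a translation which raises the film wherever it is thin. This adapts the classical density proof for domains with the segment property.

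For constant mobility, the equation with reflection was constructed in \cite{DZ}, and stability follows from log-concavity \cite{ASZ}. The scaling exponent $8$ already appears in the large deviation discussion of \cite{GGKO}. Hitting exponents for second order equations with reflection were studied in \cite{DMZ}.

\section{Free Field, Sobolev Spaces and Thin-Film Diffusion}

\subsection{The Free Field}

We write $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ for the scalar product and norm of $L^2(0,1)$. The measure $\mu$ has full support in $\M=\{h\in\mathcal C[0,1]:\int h=1\}$, equipped with the uniform norm. Put
$$\U=\{h\in\M:\min h>0\},\qquad z=\mu(\U)>0,\qquad\mu^+=z^{-1}\mu|_\U .$$
For $\psi$ with mean zero, $\hat\psi(x)=-\int_0^x\psi$ denotes its flux. Let $e_l=\sqrt2\cos(l\pi\,\cdot)$ for $l\ge1$. The functions $l\pi\hat e_l$ form an orthonormal basis of $L^2(0,1)$. Under $\mu$ the coefficients $a_l=\langle h,e_l\rangle$ are independent centered Gaussians with variances $(l\pi)^{-2}$.

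Let $\psi\in\mathcal C^2[0,1]$ have mean zero and satisfy $\psi'(0)=\psi'(1)=0$. By the Cameron--Martin theorem, the image of $\mu$ under $h\mapsto h+\psi$ has density $\exp(-\langle h,\psi''\rangle-\frac12\|\psi'\|^2)$. Since the elements of $\U$ are probability densities,
\begin{equation}\label{CM}
\int\Phi(h+\psi)\,d\mu(h)\le e^{\|\psi''\|_\infty}\int\Phi\,d\mu\qquad\mbox{for all $\Phi\ge0$ vanishing outside }\U .
\end{equation}

\subsection{The Two Sobolev Spaces}

Let $\Cyl$ be the set of functions $F=\Phi(\langle h,p_1\rangle,\ldots,\langle h,p_k\rangle)$ with $\Phi\in\mathcal C^1(\R^k)$ and $p_i\in H^1(0,1)$. For these, $DF=\sum_i\partial_i\Phi\,p_i'$, and the derivative of $F$ in a direction $\psi$ is $\langle DF,\hat\psi\rangle$. The arguments of $\Phi$ are bounded on $\U$. By (\ref{M}) and the Gaussian tails of $\|h\|_\infty$, the energy $\E(F)$ is finite.

For fixed $l$ write $h=r+ae_l$ with $a=a_l$. Then $r$ and $a$ are independent, and we denote the law of $r$ by $\mu_l$. The set $r+\R e_l$ is called an {\em $l$-line}. It meets $\U$ in a bounded open interval, possibly empty.

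Following \cite{AR}, we let $\W$ be the set of all $F\in L^2(\mu^+)$ for which there is a measurable $DF:\U\to L^2(0,1)$ with two properties:
\begin{itemize}
\item $\Gamma(F):=\int_0^1m(h)|DF|^2dx$ is $\mu^+$-integrable;
\item for every $l$ and almost every $l$-line, $a\mapsto F(r+ae_l)$ has the weak derivative $\langle DF,\hat e_l\rangle$ on the interval where the line meets $\U$.
\end{itemize}
The gradient $DF$ is unique. We set $\E(F)=\int\Gamma(F)\,d\mu^+$ and $\|F\|_\W^2=\E(F)+\int F^2d\mu^+$.

On compact parts of the interval, $m(h)$ and the Gaussian density are bounded below. So a Cauchy sequence in $\W$ has a subsequence which converges in $H^1_{loc}$ on almost every line, and $\W$ is complete. The chain rule, the product rule and the identity $DF=0$ a.e.\ on $\{F=0\}$ carry over from one dimension. Thus $(\E,\W)$ is a Dirichlet form. The closure $\D$ of $\Cyl$ in $\W$ is the domain used in \cite{GOS}. It is again a Dirichlet space, and its bounded elements form an algebra.

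\begin{lemma}\label{irr}
If $F\in\W$ and $\E(F)=0$, then $F$ is constant.
\end{lemma}
\begin{proof}
Let $R_k$ be the conditional expectation under $\mu$ given $(a_l)_{l>k}$. Fixing these coefficients cuts $\U$ in an open convex subset of $\R^k$, on which $F$ is constant. Hence $F=R_k(F1_\U)/R_k(1_\U)$ a.e.\ on $\U$. By reverse martingale convergence and Kolmogorov's zero-one law, the quotient tends to $\int F\,d\mu^+$.
\end{proof}

\subsection{The Diffusion}

We regard $\U$ as a subset of the compact space $\Pe$ of probability measures on $[0,1]$. The measure $\mu^+$ has full support in $\Pe$, and $\Cyl$ is dense in $\mathcal C(\Pe)$. So $(\E,\D)$ is regular, strongly local and conservative, and it defines a diffusion $(h_t)$ on $\Pe$ \cite{FOT}. By Lemma \ref{irr}, the stationary process is ergodic.

For continuous $u\in\D$ and $q\ge2$, the Lyons--Zheng decomposition \cite[Theorem 5.7.1]{FOT} and the Burkholder--Davis--Gundy inequality give for the stationary process
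\begin{equation}\label{LZ}
\Big\|\sup_{t\le T}|u(h_t)-u(h_0)|\Big\|_{L^q}\le C_q\,T^{1/2}\,\big\|\Gamma(u)^{1/2}\big\|_{L^q(\mu^+)} .
\end{equation}
The analogous bound holds for $h^N$ with the same constant.

\section{The Probability of Thin Spots}

Let $\I_j$ be the family of closed dyadic intervals of length $2^{-j}$ in $[0,1]$. For $I\in\I_j$ put
$$Z_I=1+|I|^{-1/2}\osc_Ih,\qquad E_I=\big\{h\in\M:\ h\ge0,\ \max_Ih\le7Z_I|I|^{1/2}\big\}.$$
The law of $Z_I$ under $\mu$ does not depend on $I$, and all its moments are finite.

\begin{lemma}\label{thin}
For each $q\ge0$ there is $C_q$ such that for all $j\ge0$
$$\sum_{I\in\I_j}\int_{E_I}Z_I^q\,d\mu\le C_q\,2^{-j/2}.$$
In particular, $\mu(\min h=0)=0$.
\end{lemma}
\begin{proof}
We may assume $j\ge1$ and, by symmetry, $I=[x_-,x_+]\subset[0,\frac12]$. Put $\ell=2^{-j}$ and $b=7Z_I\sqrt\ell$. On $E_I$ the following three conditions hold:
$$0\le h(x_-)\le b,\qquad\min_{[x_+,3/4]}(B-B_{x_+})\ge-b,\qquad\min_{[0,x_-]}(B-B_{x_-})\ge-b .$$
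First condition on $B|_{[0,3/4]}$. This determines $b$ and the last two conditions. The variable $h(x_-)=1-\int_0^1(B_x-B_{x_-})\,dx$ is then Gaussian with variance $1/192$. So the first condition has conditional probability at most $Cb$.

Next condition only on the increments of $B$ within $I$. The last two conditions become independent. By the reflection principle their probabilities are at most $2b$ and $\min\{1,b/\sqrt{x_-}\}\le Cb/\sqrt{x_+}$. Therefore
$$\int_{E_I}Z_I^q\,d\mu\le C\,\ell^{3/2}x_+^{-1/2}\int Z_I^{q+3}d\mu .$$
Summing over $x_+=\ell,2\ell,\ldots$ gives the estimate. Finally, a function $h\ge0$ with a zero in $I$ belongs to $E_I$.
\end{proof}

\section{Cutoffs, Projections, Translations}

In this section we prove Theorem \ref{thm1}(i).

\subsection{Uniform Cutoffs}

Point evaluations of $h$ have infinite energy. To localize in the uniform norm we use instead
$$\varrho(h)=\sum_{j\ge0}4^j\int_0^1(\Delta_jh)^8dx,\qquad\Delta_jh=\sum_{2^j\le l<2^{j+1}}a_le_l .$$
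Put $P_Jh=1+\sum_{j<J}\Delta_jh$.

\begin{lemma}\label{rho}
{\bf(i)} $\varrho\in\D$.\quad
{\bf(ii)} $\|h-P_Jh\|_\infty\le C\,2^{-J/8}\varrho(h)^{1/8}$ for all $J\ge0$.
\end{lemma}
\begin{proof}
(i) The function $\varrho_j=\int(\Delta_jh)^8$ belongs to $\Cyl$, and $D\varrho_j=8\,\partial_x\Delta_j[(\Delta_jh)^7]$. Hence $\|D\varrho_j\|\le C2^j\|(\Delta_jh)^7\|$. For each $x$, the variable $\Delta_jh(x)$ is centered Gaussian with variance at most $C2^{-j}$. So in every $L^q(\mu)$ the norms of $\varrho_j$ and $\|D\varrho_j\|$ are $O(2^{-4j})$ and $O(2^{-5j/2})$. By (\ref{M}) and H\"older's inequality, $\sum_j4^j\varrho_j$ converges in $\W$.

(ii) Nikolskii's inequality for trigonometric polynomials gives
$$\|\Delta_jh\|_\infty\le C2^{j/8}\|\Delta_jh\|_{L^8}\le C2^{-j/8}\varrho(h)^{1/8}.\qedhere$$
\end{proof}

Fix a smooth $\theta:\R\to[0,1]$ with $\theta=1$ on $(-\infty,1]$ and $\theta=0$ on $[2,\infty)$. The functions $\chi_R=\theta(\varrho/R)$ belong to $\D$ and tend to $1$ in $\W$ as $R\to\infty$. On $\U\cap\{\varrho\le2R\}$, both $\|h\|_\infty$ and $m(h)$ are bounded.

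\subsection{Finite Dimensional Projections}

\begin{lemma}\label{flat}
Let $F:\M\to\R$ be bounded and measurable, and let it vanish outside $\{\varrho\le R\}$. Suppose there is $G\in L^2(\mu;L^2(0,1))$ such that, for every $l$, the function $F$ has the weak derivative $\langle G,\hat e_l\rangle$ on the whole of almost every $l$-line. Then $F|_\U\in\D$ with $DF=G$.
\end{lemma}
\begin{proof}
Let $F_k$ and $G_k$ be the conditional expectations of $F$ and $G$ under $\mu$ given $a_1,\ldots,a_k$. Since $\mu$ is a product measure, $F_k$ lies in the Gaussian Sobolev space on $\R^k$, with $\partial F_k/\partial a_l=\langle G_k,\hat e_l\rangle$ for $l\le k$. Thus $DF_k$ is the orthogonal projection of $G_k$ onto the span of $\hat e_1,\ldots,\hat e_k$. By martingale convergence, $F_k\to F$ and $DF_k\to G$ in $L^2(\mu)$.

Cutting off and mollifying in $\R^k$, we obtain uniformly bounded $\tilde F_k\in\Cyl$ with the same limits. Then $\chi_R\tilde F_k\in\D$. Because $m(h)$ is bounded where $\chi_R\neq0$, the product rule and dominated convergence show that $\chi_R\tilde F_k\to\chi_RF=F$ in $\W$.
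\end{proof}

\subsection{Inward Translations}

Let $F\in\W$. We show that $F\in\D$.

\medskip

{\em Step 1: Localization.} By truncation we may assume that $F$ is bounded. Then $\chi_RF\to F$ in $\W$, so we may also assume that $F$ vanishes outside some $\{\varrho\le R\}$. By Lemma \ref{rho} there is $J$ with $\|h-P_Jh\|_\infty\le1/8$ on this set, and $P_Jh$ stays in a bounded subset of a finite dimensional space. Using a finite smooth partition of unity in the variable $P_Jh$, we reduce to the case where $F$ vanishes outside
$$K=\{h\in\M:\ \varrho(h)\le R,\ \|h-b\|_\infty\le1/4\}$$
for some $b\in P_J\M$. We extend $F$ and $DF$ by zero outside $\U$.

\medskip

{\em Step 2: The translation.} Put $\psi=1-b$. For $\eps\in(0,1)$ with $\eps\|\psi\|_\infty\le1/8$ put $h^\eps=h+\eps\psi$. We claim that
\begin{equation}\label{inward}
h\in\U,\ h^\eps\in K\quad\Longrightarrow\quad h^\eps\ge\eps/4\ \mbox{ and }\ m(h)\le C\,m(h^\eps)\ \mbox{ on }[0,1],
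\end{equation}
with $C$ independent of $\eps$. If $h^\eps(x)\le1/2$, then $b(x)\le3/4$. Hence $h^\eps(x)\ge h(x)+\eps/4$, and (\ref{M}) applies. If $h^\eps(x)>1/2$, then both $h(x)$ and $h^\eps(x)$ lie in $[3/8,\|b\|_\infty+1]$, where $m$ is bounded above and below. This proves (\ref{inward}).

\medskip

{\em Step 3: The function $F^\eps(h)=F(h^\eps)$ belongs to $\D$.} Choose $J'$ with $\|h-P_{J'}h\|_\infty\le\eps/32$ on $K$. Let $\vartheta:\R\to[0,1]$ be smooth, equal to $0$ below $\eps/16$ and to $1$ above $\eps/8$. Then $\eta(h)=\vartheta(\min P_{J'}h)$ is a Lipschitz function of finitely many $a_l$, so $\eta F\in\W$. On $K$ we have $\eta=0$ if $\min h\le\eps/32$. We have $\eta=1$ and $D\eta=0$ if $\min h\ge\eps/4$.

On each line, $\eta F$ vanishes near the end points of the interval cut out by $\U$. So it is weakly differentiable on the whole of almost every line. Moreover, $m(h)$ is bounded below on $K\cap\{\min h\ge\eps/32\}$, and therefore $\int\|D(\eta F)\|^2d\mu<\infty$.

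Translation by $\eps\psi$ maps lines to lines and preserves null sets, and $\varrho$ is bounded on $K-\eps\psi$. Together with (\ref{CM}), this shows that $h\mapsto(\eta F)(h^\eps)$ satisfies the assumptions of Lemma \ref{flat}. By (\ref{inward}), its restriction to $\U$ is $F^\eps$, and its gradient there is $DF(h^\eps)$.

\medskip

{\em Step 4: The limit.} Since $DF=0$ a.e.\ outside $K$, (\ref{inward}) and (\ref{CM}) yield
$$\E(F^\eps)\le\frac Cz\int\big(1_\U\Gamma(F)\big)(h^\eps)\,d\mu(h)\le C\,\E(F)$$
uniformly in $\eps$. The translation acts on finitely many Gaussian coordinates and $F$ is bounded, so $F^\eps\to F$ in $L^2(\mu^+)$. Bounded subsets of the Hilbert space $\D$ are relatively weakly compact. Hence $F\in\D$.\hfill$\Box$

\section{Convergence}

\subsection{Convergence of Forms}

For $h\in\M$ let $\pi_Nh$ be the piecewise affine interpolation of $h$ at the points $x_i$, shifted by a constant so that its integral is $1$. Then $\|\pi_Nh\|_\infty\le1+2\|h\|_\infty$, and $\pi_Nh\to h$ uniformly on compact subsets of $\M$. Put $\U_N=\pi_N^{-1}\U$ and $z_N=\mu(\U_N)$. The increments of $\pi_Nh$ over the $I_\alpha$ are independent Gaussians with variance $1/N$. So $\mu_N^+$ is the image of $z_N^{-1}\mu|_{\U_N}$ under $\pi_N$. By Lemma \ref{thin}, $1_{\U_N}\to1_\U$ a.e., and thus $z_N\to z$.

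We embed $L^2(\mu_N^+)$ and $L^2(\mu^+)$ into $L^2(\mu)$ by
$$\iota_NF=1_{\U_N}\,F\circ\pi_N,\qquad\iota F=1_\U F .$$
Define closed forms on $L^2(\mu)$ by $\Q_N(\iota_NF)=z_N\E_N(F)$ for $F\in\mathcal D_N$ and $\Q(\iota F)=z\E(F)$ for $F\in\D$, with the value $+\infty$ at all other points. Theorem \ref{thm1}(ii) is the following statement.

\begin{proposition}\label{mosco}
{\bf(i)} For each $u\in L^2(\mu)$ there are $u_N\to u$ with $\limsup\Q_N(u_N)\le\Q(u)$.

{\bf(ii)} If $u_N\to u$ weakly in $L^2(\mu)$, then $\Q(u)\le\liminf\Q_N(u_N)$.
\end{proposition}

For the proof, let $m_N(h)$ and $D_NF$ be the step functions with values $m_\alpha(h)$ and $-N\partial F/\partial y_\alpha$ on $I_\alpha$. Then $\E_N(F)=\int\!\int m_N|D_NF|^2dx\,d\mu_N^+$. We have
\begin{equation}\label{mN}
m_N(\pi_Nh)\le C(1+\|h\|_\infty)^\kappa\ \mbox{ on }\U_N,\qquad\|m_N(\pi_Nh)-m(h)\|_\infty\to0\ \mbox{ on }\U,
\end{equation}
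and the convergence is uniform on compact subsets of $\U$.

Let $\bar p_i$ be the average of $p\in H^1(0,1)$ against the normalized hat function at $x_i$. Summation by parts gives $D_N\langle\cdot,p\rangle=N(\bar p_\alpha-\bar p_{\alpha-1})$ on $I_\alpha$. Consequently
\begin{equation}\label{DN}
\|D_N\langle\cdot,p\rangle\|\le C\|p'\|,\qquad D_N\langle\cdot,p\rangle\to p'\ \mbox{ in }L^2(0,1).
\end{equation}

\begin{proof}
(i) If $F\in\Cyl$, let $F_N$ be its restriction to $\M_N^+$. By (\ref{mN}), (\ref{DN}) and dominated convergence, $\iota_NF_N\to\iota F$ and $\Q_N(\iota_NF_N)\to\Q(\iota F)$. The general case follows from the density of $\Cyl$ in $\D$ by a diagonal argument.

(ii) Passing to a subsequence, we may assume that $\Q_N(u_N)$ has a finite limit. We may also assume that $u_N=\iota_NF_N$ with $F_N\in\mathcal C^1(\M_N^+)$. Since $1_{\U_N}\to1_\U$, the limit $u$ vanishes outside $\U$. The functions
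$$V_N=1_{\U_N}\big(\sqrt{m_N}\,D_NF_N\big)\circ\pi_N$$
have squared norm $\Q_N(u_N)$ in $L^2(\mu\otimes dx)$. Let $V$ be a weak limit along a subsequence, and put $G=V/\sqrt{m(h)}$ on $\U$. Then
\begin{equation}\label{lsc}
\int_\U\int_0^1m(h)|G|^2dx\,d\mu\le\lim\Q_N(u_N).
\end{equation}

Fix $l$, a compact interval $A$, and a compact set $L$ of functions $r$ such that $S=L+Ae_l$ is contained in $\U$. For large $N$ we have $S\subset\U_N$, and on $S$
$$\frac{d}{da}\,u_N(r+ae_l)=\Big\langle V_N,\frac{j_N}{\sqrt{m_N(\pi_Nh)}}\Big\rangle .$$
Here $j_N$ is the step function whose value on $I_\alpha$ is $-\frac d{da}y_\alpha(\pi_N(r+ae_l))$. It does not depend on $r$ or $a$, and its values are Riemann sums for $\hat e_l$, so $j_N\to\hat e_l$ uniformly. By (\ref{mN}), the second entry of the bracket converges to $\hat e_l/\sqrt{m(h)}$ uniformly on $S$.

Multiply by $\varphi(a)\beta(r)$, where $\varphi$ is smooth with support in $A$ and $\beta$ is bounded and vanishes outside $L$. Integrate by parts in $a$. On $S$ the measure $da\,d\mu_l(r)$ has a bounded density with respect to $\mu$, so we can pass to the weak limits:
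$$\iint u\,\varphi'\beta\,da\,d\mu_l=-\iint\langle G,\hat e_l\rangle\,\varphi\beta\,da\,d\mu_l .$$
For fixed $A$, the admissible sets $L$ exhaust $\{r:r+Ae_l\subset\U\}$ up to a null set. Taking countably many $A$ and $\varphi$, we conclude that $u|_\U\in\W$ with gradient $G$. By Theorem \ref{thm1}(i), $u|_\U\in\D$. Now (\ref{lsc}) is the claim.
\end{proof}

\subsection{Convergence of Finite Dimensional Distributions}

As in \cite{St}, transport the semigroup of $\E_N$ to the range of $\iota_N$ and extend it by zero on the orthogonal complement. Call the result $\hat T_t^N$, and define $\hat T_t$ in the same way. Mosco convergence implies strong convergence of the resolvents \cite[Theorem 2.4.1]{Mos}. For $t>0$ the semigroup is a continuous function of the resolvent, so $\hat T^N_t\to\hat T_t$ strongly in $L^2(\mu)$.

Let $0<t_1<\ldots<t_k$, let $f_0,\ldots,f_k$ be bounded and continuous on $\M$, and put $f_i^N=\iota_Nf_i$. The $f_i^N$ converge boundedly and a.e.\ to $\iota f_i$. For the stationary process,
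$$\mathbf E\big[f_0(h^N_0)f_1(h_{t_1}^N)\cdots f_k(h^N_{t_k})\big]
=\frac1{z_N}\int f_0^N\,\hat T^N_{t_1}\Big(f_1^N\cdots\hat T^N_{t_k-t_{k-1}}f_k^N\Big)\,d\mu .$$
The right-hand side converges to the corresponding expression for $(h_t)$. The same is true if $f_0^N$ is multiplied by $\iota_N\rho_N$, provided these functions are uniformly bounded and converge in $L^1(\mu)$.

\subsection{Convergence of Processes}

Tightness and the regularity of the limit are due to \cite[Theorems I and III]{GOS}. We recall the argument. Let $q\ge2$. Since $z_N\to z>0$, the stationary processes satisfy
$$\|h^N_t(x)-h^N_t(y)\|_{L^q}\le C|x-y|^{1/2}$$
uniformly in $N$. By (\ref{LZ}), (\ref{mN}) and (\ref{DN}),
$$\|\langle h_t^N-h_s^N,p\rangle\|_{L^q}\le C|t-s|^{1/2}\|p'\| .$$
Take for $p$ the normalized hat function on an interval of length $\ell=|t-s|^{1/4}\le1$ containing $x$. Then $\|p'\|=4\ell^{-3/2}$, and
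$$\|h^N_t(x)-h^N_s(x)\|_{L^q}\le C\big(\ell^{1/2}+|t-s|^{1/2}\ell^{-3/2}\big)\le C|t-s|^{1/8}.$$
Kolmogorov's criterion gives tightness in $\mathcal C^{\gamma/4,\gamma}$ for every $\gamma<1/2$. The same estimates hold for $(h_t)$. Its paths are continuous in $\Pe$, so it is indistinguishable from its H\"older continuous modification.

Together with Section 5.2, this proves Theorem \ref{thm1}(iii) for the stationary processes and for uniformly bounded initial densities. In the general case, replace $\rho_N$ by $\rho_N\wedge K$. The resulting change of the path laws in total variation tends to $0$ as $K\to\infty$, uniformly in $N$.\hfill$\Box$

\section{Rupture}

It suffices to prove Theorem \ref{thm2} for the stationary process. For a dyadic interval $I$, let $p_I$ be the hat function on $I$ with integral $1$, and put $h_I=\langle h,p_I\rangle$. Note that $|p_I'|=4|I|^{-2}$ on $I$. The number $\frac12|I|\,h_I$ is the difference of the averages of $g=\int_0^\cdot h$ over the two halves of $I$. In the language of \cite{St}, it is the gap between two neighbouring particles.

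\subsection{Positivity for $n\ge7$}

Assume $m(r)\le Cr^7$ on $(0,1]$, so that $m(r)\le Cr^7(1+r)^\kappa$ for all $r$. Define
$$v_I=\frac{h_I+|I|^{1/2}}{|I|^{1/4}},\qquad f(v)=\log\Big(1+\log_+\frac1v\Big),\qquad
u_J=f\Big(\min_{j\le J}\ \min_{I\in\I_j}v_I\Big).$$
Each $u_J$ is continuous on $\Pe$ and belongs to $\D$. The sequence $(u_J)$ is increasing.

\begin{lemma}\label{lyap}
$\sup_J\|u_J\|_\W<\infty$.
\end{lemma}
\begin{proof}
Let $h\in\U$ with $u_J(h)>0$, and let $I\in\I_j$ attain the minimum. Put $\ell=2^{-j}$. Since $v_{[0,1]}\ge1$, we have $j\ge1$. Let $I'\in\I_{j-1}$ contain $I$, and put $Z=Z_{I'}$. From $v_{I'}\ge v_I$ and $h_{I'}\le h_I+\osc_{I'}h$ we get
$$(2^{1/4}-1)\,h_I\le\osc_{I'}h+\sqrt{2\ell}=Z\sqrt{2\ell}.$$
Hence $\max_{I'}h\le7Z\sqrt{2\ell}$, that is, $h\in E_{I'}$.

It follows that $\ell^{1/4}\le v_I\le CZ\ell^{1/4}$. The lower bound gives $u_J\le\log(1+j)$. The upper bound gives $j\le CZ\,(1+\log_+(1/v_I))$. Together they imply $|f'(v_I)|\le CZj^{-1}\ell^{-1/4}$. Almost everywhere on the set under consideration, $Du_J=f'(v_I)\,\ell^{-1/4}p_I'$. Moreover, $m(h)\le CZ^{7+\kappa}\ell^{7/2}$ on $I$. Thus
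$$\Gamma(u_J)\le C\,\frac{Z^2}{j^2\ell}\cdot Z^{7+\kappa}\ell^{7/2}\cdot\ell^{-3}=C\,Z^{9+\kappa}\,j^{-2}\,2^{j/2}.$$
Sum over all possible $j$ and $I$ and apply Lemma \ref{thin}:
$$\|u_J\|_\W^2\le C\sum_{j\ge1}\big(j^{-2}+2^{-j/2}\log^2(1+j)\big)<\infty .\qedhere$$
\end{proof}

By (\ref{LZ}), Lemma \ref{lyap} and monotone convergence, $\sup_{t\le T}\sup_Ju_J(h_t)<\infty$ almost surely for each $T$. Almost surely, every $h_t$ is H\"older continuous of order $1/3$. If such a function has a zero, then the intervals $I$ containing the zero satisfy $v_I\le C|I|^{1/12}$, and so $u_J(h_t)\to\infty$. Hence no $h_t$ has a zero. This proves Theorem \ref{thm2}(i).\hfill$\Box$

\subsection{Touchdown for $n<7$}

Assume $m(r)\ge cr^n$ on $(0,1]$. After increasing $n$ we may suppose that $1<n<7$.

We use the following fact. Almost surely, $B$ attains its minimum on $[0,1]$ at a unique point $x_*$, and for every $\lambda>1/2$
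$$\inf_{x\ne x_*}|x-x_*|^{-\lambda}(B_x-B_{x_*})>0 .$$
Indeed, the two pieces of the path seen from $x_*$ are rescaled Brownian meanders \cite{Den}. The law of the meander is absolutely continuous with respect to that of the three-dimensional Bessel process \cite{Imh}, for which the bound is the Dvoretzky--Erd\H os test \cite{DE}. Choosing $\lambda$ with $\lambda(n-1)<3$, we obtain
\begin{equation}\label{cost}
\Lambda(h):=\int_0^1|x-x_*|^2\,\big(h(x)-\min h\big)^{1-n}dx<\infty\qquad\mbox{for $\mu$-a.e. }h .
\end{equation}

Let $O_k\subset\Pe$ be the open set of all measures $\nu$ with $\int p_I\,d\nu<1/k$ for some dyadic $I$. A continuous density $h$ lies in $O_k$ if and only if $\min h<1/k$. The capacity $\Cp(O_k)$ is the infimum of $\|u\|_\W^2$ over all $u\in\D$ with $u=1$ a.e.\ on $O_k$.

\begin{lemma}\label{cap}
$\inf_k\Cp(O_k)>0$.
\end{lemma}
\begin{proof}
We lower the film near its minimum by a flux which nearly vanishes at the minimum. Fix $\omega\in\mathcal C_c^\infty(0,1)$ with $\omega=1$ on $M=[\frac13,\frac23]$. For $y\in M$ put
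$$\psi_y=\partial_x\big[(x-y)\,\omega(x)\big].$$
These functions have mean zero and are uniformly bounded in $\mathcal C^2$. On $M$ they satisfy $\psi_y=1$ and $|\hat\psi_y(x)|=|x-y|$. Let $\eps_0=1/(8\sup_y\|\psi_y\|_\infty)\le1/8$.

The conditions
$$\eps_0/2<\min h<\eps_0,\qquad\max h<2,\qquad h>1/2\ \mbox{ outside }(\tfrac13,\tfrac23)$$
define a nonempty open subset of $\M$. By (\ref{cost}), it contains a Borel set $A$ with $\mu(A)>0$ on which $x_*$ is unique and $\Lambda$ is bounded. The set $A$ does not depend on $k$, and neither do the constants below.

Let $k>2/\eps_0$. Choose a finite grid in $M$ of mesh $\ell$, where $\ell^2(2k)^n\le1$. Let $y(h)$ be the grid point nearest to $x_*$, taking the left one in case of a tie. For $h\in A$ put
$$\Theta_sh=h-s\,\psi_{y(h)},\qquad0\le s\le\sigma(h):=\min h-\frac1{2k}.$$
On $M$ we have $\Theta_sh=h-s$. Outside $M$ its values lie in $[3/8,3]$. So $\Theta_sh$ belongs to $\U$ and has the same minimizer as $h$. For fixed $s$, the images of the sets $\{y(h)=y\}$ are therefore disjoint. Applying (\ref{CM}) to each of them gives
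\begin{equation}\label{push}
\int_{A\cap\{\sigma\ge s\}}\Phi(\Theta_sh)\,d\mu(h)\le C\int\Phi\,d\mu^+\qquad\mbox{for all }\Phi\ge0 .
\end{equation}
Furthermore, by the choice of $\ell$,
$$\int_0^\sigma\!\!\int_0^1\frac{|\hat\psi_{y(h)}|^2}{m(\Theta_sh)}\,dx\,ds
\le C+C\int_M\int_0^\sigma\frac{|x-x_*|^2+\ell^2}{(h(x)-s)^n}\,ds\,dx\le C\,(1+\Lambda(h))\le C .$$
For $u\in\Cyl$ and $s\le\sigma$, the Cauchy--Schwarz inequality now yields
$$|u(\Theta_sh)-u(h)|^2\le C\int_0^\sigma\Gamma(u)(\Theta_{s'}h)\,ds' .$$
Average over $s\in(\sigma-\frac1{2k},\sigma)$, integrate over $A$, and use (\ref{push}):
$$\int_A2k\int_{\sigma-1/(2k)}^\sigma|u(\Theta_sh)-u(h)|^2\,ds\,d\mu(h)\le C\,\E(u).$$
By (\ref{push}) both sides are continuous in $u\in\D$, so the inequality holds on all of $\D$. For the values of $s$ involved, $\Theta_sh\in O_k$. If $u=1$ a.e.\ on $O_k$, we get $\int_A|1-u|^2d\mu\le C\E(u)$. Hence $\mu(A)\le C\|u\|_\W^2$.
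\end{proof}

Let $\tau_k$ be the hitting time of $O_k$. The equilibrium potential of $O_k$ is $u_k=\mathbf E_\cdot[e^{-\tau_k}]$, and $\Cp(O_k)$ is the scalar product of $u_k$ and $1$ in $\W$ \cite[Lemmas 2.1.1 and 4.2.1]{FOT}. Thus $\Cp(O_k)=\mathbf E_{\mu^+}[e^{-\tau_k}]$. By Lemma \ref{cap}, the increasing limit $\tau=\lim\tau_k$ is finite with positive probability. The paths are continuous in the uniform norm, so $\min h_\tau=0$ on this event.

Hence, for some $T$, rupture occurs in $[0,T]$ with positive probability. By ergodicity it occurs almost surely at arbitrarily large times. This proves Theorem \ref{thm2}(ii).\hfill$\Box$

\subsection{Final Remarks}

Let $m(r)=r^n$. By Theorem \ref{thm1}, the minimum of $h^N$ over $[0,T]\times[0,1]$ converges in law to the minimum of $h$. For $2\le n<7$ each $h^N$ is strictly positive, and yet the limit law has an atom at $0$ whose mass tends to $1$ as $T\to\infty$. So in this range, which contains the no-slip case, the positivity of the scheme is lost in the continuum limit. For $n\ge7$ the laws of the minima are tight in $(0,\infty)$.

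The second condition in (\ref{M}) was used only in (\ref{inward}). It is not needed for the construction in \cite{GOS}, and we do not know whether $\W=\D$ holds for all mobilities which oscillate strongly near $0$. Our results concern initial laws with a density. We make no claim about a prescribed deterministic initial profile.

\end{document}
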